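\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{Elementary proofs of product approximations for\\ spanning trees and determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, from first principles, of the theorem of M\'esz\'aros and Peled that the uniform spanning tree of a graph of large minimum degree is close to its random $1$-out subgraph. The coupling is explicit, and its analysis is a double counting. For $n$ vertices and minimum degree $k$, the two subgraphs differ in at most $4n/\sqrt{k}$ edges on average, which removes a factor $\log k$ from the original bound.

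We also prove their extension to determinantal processes, now with an explicit rate, by replacing one vector at a time in a determinant. This needs no local limit, spectral measure or entropy estimate.
\end{abstract}

\section{Introduction}

\subsection{Spanning trees and $1$-out graphs}

Let $G=(V,E)$ be a finite connected simple graph. Suppose that every vertex $v$ picks one of its neighbors $R(v)$, uniformly and independently of the other vertices. The edges $\{v,R(v)\}$ form the \emph{$1$-out graph} $G^{1o}$. This graph has long served as a stand-in for the uniform spanning tree (UST) of $G$. On the complete graph the two are related by Joyal's bijection~\cite{Joyal}. Alon~\cite{Alon} and Kostochka~\cite{Kostochka} used $G^{1o}$ to count spanning trees. On regular graphs of growing degree, the local limit of the UST~\cite{Grimmett,NachmiasPeres} is also that of $G^{1o}$.

The main theorem of M\'esz\'aros and Peled~\cite[Theorem~1]{MP} makes the comparison global: if $G$ has $n$ vertices and minimum degree $k$, then under a suitable coupling the two subgraphs differ in $O(n\log k/\sqrt{k})$ edges on average. We prove it in the following stronger form.

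\begin{theorem}\label{thmtree}
If $G$ has $n$ vertices and minimum degree $k\ge2$, then a UST $T$ of $G$ and the $1$-out graph $G^{1o}$ can be constructed on one probability space so that
\[
\mathbb{E}\left[\frac{|E(G^{1o})\Delta E(T)|}{n}\right]\le\frac{4}{\sqrt{k}}\,.
\]
\end{theorem}

The only earlier proof that we know of is the one in~\cite{MP}. It is a brief deduction from two theorems, Kostochka's lower bound on the number of spanning trees~\cite{Kostochka} and Marton's transportation inequality~\cite{Marton}. Our proof quotes no theorem, and it never estimates the number of spanning trees. We start from a rooted UST and let each vertex $v$ in turn adopt $R(v)$ as its parent, unless this would close a cycle. The tree stays uniform, so all that is left is to count the exceptions.

The ingredients have precedents. Changing one parent is the usual single-site Metropolis update. Bounding the distance between two measures through their single-site dynamics is an idea going back to Dobrushin; see Bresler and Nagaraj~\cite{BN} and Reinert and Ross~\cite{RR}. To count the exceptions we use the correspondence between neighboring ancestors and spanning subgraphs with one cycle, which is known from the study of the looping constant; see Levine and Peres~\cite{LP} and Kassel and Wilson~\cite[Sections~3--5]{KW}. What we add is the combination of these ideas and the estimate in Lemma~\ref{lemmablocked}.

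The neighborhood estimate~\cite[Theorem~2]{MP} is derived there from the edge estimate alone. Theorem~\ref{thmtree} therefore removes the logarithm from that result as well.

\subsection{The determinantal setting}\label{secdet}

M\'esz\'aros and Peled also treat the following class of processes, introduced by Nachmias and Peled~\cite{NP}. We keep their notation, in which $k$ now has a different meaning.

Consider a simple $C_4$-free bipartite graph $\mathfrak{G}=(V,U,E)$ with $|V|=n$, whose degrees are $d\geq1$ on $V$ and $k+1\ge2$ on $U$. Take any $V\times U$ matrix $B$ with entries $\pm1$ on the edges and $0$ elsewhere. Denote its row space by $H$, its rank by $r$, and the orthogonal projection onto $H$ by $P_H$. The \emph{determinantal process} is the random $r$-element set $\mathcal{T}\subset U$ with
\[
\mathbb{P}(\mathcal{T}=\mathcal{S})=\det(P_H\restriction\mathcal{S})\qquad(|\mathcal{S}|=r),
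\]
where $\restriction$ denotes passage to a principal submatrix. Kalai's determinantal hypertrees~\cite{Kalai} are an example. The \emph{$1$-out process} is $\mathcal{T}^{1o}=\{R(v):v\in V\}$, where the $R(v)$ are again independent uniform neighbors.

\begin{theorem}\label{thmgeneral}
For every such $\mathfrak{G}$ and $B$, the sets $\mathcal{T}$ and $\mathcal{T}^{1o}$ can be coupled so that
\[
\mathbb{E}\left[\frac{|\mathcal{T}\Delta\mathcal{T}^{1o}|}{n}\right]\le 8\left(\frac{k}{d}\right)^{1/3}.
\]
\end{theorem}

This contains~\cite[Theorem~4]{MP}, which gives the bound $o(1)$ when $k$ is fixed and $d\to\infty$. The proof there passes through the local limit theorem of~\cite{NP}, an asymptotic equipartition property, the convergence of matching measures and Marton's inequality. Ours uses the singular value decomposition and the Cauchy--Schwarz inequality. We bypass the equipartition property and do not reprove it or its consequences for homology.

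\medskip

Section~\ref{secprelim} collects a few elementary facts for the determinantal case. Section~\ref{sectree} contains the whole proof of Theorem~\ref{thmtree}, and Section~\ref{secgeneral} proves Theorem~\ref{thmgeneral}.

\section{Preliminaries}\label{secprelim}

A reader interested only in Theorem~\ref{thmtree} can skip this section.

\subsection{Norms and couplings}

We write $|x|$ for the Euclidean norm of a vector, $\|M\|^2=\sum_{i,j}M_{ij}^2$ for a matrix, and $\chi_v$ for a coordinate vector. We use two standard facts about random variables with finitely many values. First, two laws $p$ and $q$ have a coupling in which the outcomes differ with probability $\sum_u(p(u)-q(u))_+$. Second, couplings of $X$ with $Y$ and of $Y$ with $Z$ can be glued, by sampling $X$ and $Z$ independently given $Y$.

\subsection{Frames and volumes}

A \emph{frame} is a finite indexed family $(x_\alpha)$ in $\mathbb{R}^n$ with $\sum_\alpha x_\alpha x_\alpha^T=I$. Members with different indices are regarded as different, even if they are equal as vectors. If $Q$ is an orthogonal projection of rank $s$, then
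\begin{equation}\label{eqtrace}
\sum_\alpha|Qx_\alpha|^2=\|Q\|^2=\Tr Q=s\,.
\end{equation}
Let $\vol(x_1,\dots,x_t)^2=\det(\langle x_i,x_j\rangle)_{i,j\le t}$, with the value $1$ for $t=0$. The next lemma is the computation behind the sampling algorithm of Hough, Krishnapur, Peres and Vir\'ag~\cite{HKPV}. We allow a different frame in each position, as in the expansion of a mixed discriminant~\cite{Bapat}.

\begin{lemma}\label{lemmavolume}
Let $\mathcal{F}_1,\dots,\mathcal{F}_t$ be frames, where $1\le t\le n$, and put $s=n-t+1$. Then
\begin{equation}\label{eqvolume}
\mathbb{P}(x_1,\dots,x_t)=\frac{\vol(x_1,\dots,x_t)^2}{n(n-1)\cdots(n-t+1)}
\end{equation}
is a probability measure on $\mathcal{F}_1\times\dots\times\mathcal{F}_t$. For each $j$, the vectors $(x_i)_{i\ne j}$ have the law~\eqref{eqvolume} associated with the $t-1$ frames $(\mathcal{F}_i)_{i\ne j}$. Given these vectors, $x_j$ equals $x\in\mathcal{F}_j$ with probability $|Qx|^2/s$, where $Q$ is the projection onto their orthogonal complement, and $Q$ has rank $s$.
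\end{lemma}

\begin{proof}
Volume is base times height:
\[
\vol(x_1,\dots,x_t)^2=\vol\big((x_i)_{i\ne j}\big)^2\,|Qx_j|^2\,.
\]
Either the first factor vanishes or $Q$ has rank $s$. In both cases the sum over $x_j\in\mathcal{F}_j$ is $s\vol((x_i)_{i\ne j})^2$, by~\eqref{eqtrace}. Induction on $t$ shows that the total mass is $1$, and the same two identities give the marginal and conditional laws.
\end{proof}

\section{Coupling trees with $1$-out graphs -- Proof of Theorem~\ref{thmtree}}\label{sectree}

Root all spanning trees at a fixed vertex $v_0$. The \emph{parent} of $v\neq v_0$ is the next vertex on the tree path from $v$ to $v_0$, and $w$ is a \emph{descendant} of $v$ if the tree path from $w$ to $v_0$ contains $v$.

\subsection{Constructing the coupling}

Start with a UST independent of $R$, and visit every vertex once, in a fixed order. At the visit to $v$, do the following.
\begin{itemize}
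\item If $R(v)$ is a descendant of $v$ in the current tree, call $v$ \emph{blocked} and change nothing. In particular, the root is always blocked.
\item Otherwise, replace the edge from $v$ to its parent by $\{v,R(v)\}$.
\end{itemize}
In the second case, the subtree of $v$ is cut off and attached to a vertex outside it. The result is a spanning tree in which $v$ has parent $R(v)$ and all other parents are as before. The descendants of $v$ are also as before, so choosing the old parent would undo the move. Thus, for distinct trees $S$ and $S'$, the visit takes $S$ to $S'$ and $S'$ to $S$ with the same probability, either $0$ or $1/\deg(v)$. Hence it preserves the uniform distribution. Since $R(v)$ is not used earlier, the tree found at the visit to $v$ is uniform and independent of $R(v)$, and the final tree $T$ is uniform.

Every unblocked vertex $v$ has parent $R(v)$ in $T$. So, if $N$ is the number of blocked vertices, then
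\[
|E(G^{1o})\Delta E(T)|\le 2N\,,
\]
and Theorem~\ref{thmtree} follows from the next lemma.

\subsection{Counting the blocked vertices}

\begin{lemma}\label{lemmablocked}
We have $\mathbb{E}N\le 2n/\sqrt{k}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the number of spanning trees. Consider all triples $(S,v,w)$, where $S$ is a spanning tree and $w$ is a neighbor of $v$ in $G$, and give such a triple the weight $1/(\tau\deg(v))$. The total weight is $n$. Call a triple \emph{bad} if $w$ is a descendant of $v$ in $S$. The weight of $(S,v,w)$ is the probability that the visit to $v$ finds the tree $S$ and $R(v)=w$, so $\mathbb{E}N$ is the total weight of the bad triples.

Each triple has a directed cycle, which steps from $v$ to $w$ and returns to $v$ along $S$. (It has two vertices if $\{v,w\}\in E(S)$.) Put
\[
L=\sum_{x\text{ on the cycle}}\frac1{\deg(x)}\,,
\]
and call the triple \emph{short} if $L\le1/\sqrt{k}$ and \emph{long} otherwise.

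\smallskip
\emph{Short triples.} Fix $S$ and $w$. The vertices $v$ for which $(S,v,w)$ is a short bad triple, if any, lie on the path from $w$ to $v_0$. They all belong to the cycle of the one farthest from $w$, so the sum of $1/\deg(v)$ over them is at most $1/\sqrt{k}$. There are $\tau n$ pairs $(S,w)$, so the short bad triples weigh at most $n/\sqrt{k}$.

\smallskip
\emph{Long triples.} Put two triples in the same class if they give the same multigraph $S+\{v,w\}$ and the same directed cycle. The triples of a class are recovered by deleting any one step $v\to w$ of the cycle. So a class has one triple for each vertex $v$ of its cycle, and its weight is $L/\tau$.

Only one of these triples is bad. Indeed, let $z$ be the vertex of the cycle nearest to $v_0$ in the multigraph. Deleting $v\to w$ turns the cycle into a path from $w$ to $v$, and the tree path from $w$ to $v_0$ follows it only as far as $z$. It therefore contains $v$ exactly when $v=z$.

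The bad triple weighs at most $1/(\tau k)$, which is a fraction $1/(kL)$ of the weight of its class. For a class of long triples, this fraction is less than $1/\sqrt{k}$. Hence the long bad triples also weigh at most $n/\sqrt{k}$.
\end{proof}

\begin{remark}
For $G=K_n$, the quantity $\mathbb{E}N$ is the expected tree distance from $v_0$ to another given vertex, which has order $\sqrt{n}$. Thus Lemma~\ref{lemmablocked} has the right order. We do not claim that this coupling is optimal.
\end{remark}

\section{Coupling determinantal processes -- Proof of Theorem~\ref{thmgeneral}}\label{secgeneral}

\subsection{Proof outline}

Both $\mathcal{T}$ and $\mathcal{T}^{1o}$ arise from~\eqref{eqvolume}, for two different frames. We pass from one frame to the other one position at a time, in the manner of Lindeberg~\cite{Lindeberg}. By Lemma~\ref{lemmavolume}, a replacement does not affect the joint law of the other positions. Its effect on its own position is small when $Q$ has large rank, and we arrange this by leaving a small fraction of the $n$ positions out of the comparison.

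\subsection{The two frames}

Set $A=B/\sqrt{d}$ and $\eta=\sqrt{kn/d}$. Since $\mathfrak{G}$ is $C_4$-free, exactly $ndk$ ordered pairs of distinct vertices $v,w\in V$ have a common neighbor, and this neighbor is unique. The diagonal entries of $AA^T$ equal $1$. Therefore,
\begin{equation}\label{eqoverlap}
\|AA^T-I\|^2=\sum_{v\ne w}\Big(\sum_{u}|A_{vu}A_{wu}|\Big)^2=\frac{ndk}{d^2}=\eta^2\,.
\end{equation}

Append to $A$ a set $D$ of $n-r$ zero columns. Write a singular value decomposition $A=\sum_{i=1}^n\sigma_if_ig_i^T$ with $\sigma_i\geq 0$. Here $f_1,\dots,f_n$ is an orthonormal basis of $\mathbb{R}^V$, the vectors $g_1,\dots,g_r$ form an orthonormal basis of $H$, and $g_{r+1},\dots,g_n$ are the coordinate vectors of $D$, for which $\sigma_i=0$. Let $C=\sum_{i=1}^nf_ig_i^T$. Then $CC^T=I$ and $C^TC=P_H\oplus I_D$, and
\begin{equation}\label{eqclose}
\|C-A\|^2=\sum_{i=1}^n(1-\sigma_i)^2\le\sum_{i=1}^n(1-\sigma_i^2)^2=\|AA^T-I\|^2=\eta^2\,.
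\end{equation}
Denote the columns of $A$ and $C$ by $a_u$ and $c_u$, for $u\in U\cup D$. Our frames are
\[
\mathcal{C}=(c_u)_{u\in U\cup D}\qquad\text{and}\qquad\mathcal{O}=(A_{vu}\chi_v)_{vu\in E}\,.
\]
In both, we call $u$ the \emph{label} of the vector.

For $n$ copies of $\mathcal{C}$, the law~\eqref{eqvolume} gives each ordering of an $n$-element set $\mathcal{S}\subset U\cup D$ the probability $\det(P_H\restriction(\mathcal{S}\cap U))/n!$. As $P_H$ has rank $r$, this vanishes unless $D\subset\mathcal{S}$. So the labels list $\mathcal{T}\cup D$ in a uniform random order.

For $n$ copies of $\mathcal{O}$, a sequence of edges $v_1u_1,\dots,v_nu_n$ has probability $d^{-n}/n!$ if the $v_i$ are distinct, and $0$ otherwise. So the labels list the choices $R(v)$, $v\in V$, in a uniform random order.

\subsection{Constructing the coupling}

We may assume that $k\le d$, since $|\mathcal{T}\Delta\mathcal{T}^{1o}|\le2n$ always holds. Let
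\[
\varepsilon=(k/d)^{1/3},\qquad s=\lceil\varepsilon n\rceil,\qquad t=n-s+1\,,
\]
so that $1\le t\le n$ and $\eta/\sqrt{s}\le\varepsilon$. For $0\le j\le t$, let $Z^j$ be the sequence of $t$ labels obtained from~\eqref{eqvolume} when the first $j$ frames are $\mathcal{C}$ and the other $t-j$ are $\mathcal{O}$.

\begin{lemma}\label{lemmareplace}
For $1\le j\le t$, there is a coupling in which $Z^{j-1}$ and $Z^j$ agree outside position $j$, and differ in position $j$ with probability at most $3\varepsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemmavolume}, we can use the same vectors outside position $j$ for both sequences. Condition on them, and let $Q$ be the rank $s$ projection onto their orthogonal complement. The $j$-th labels of $Z^j$ and $Z^{j-1}$ then have the respective laws
\[
p(u)=\frac{|Qc_u|^2}{s}\qquad\text{and}\qquad q(u)=\frac1s\sum_{v}Q_{vv}A_{vu}^2\,.
\]
Expanding $|Qa_u|^2=a_u^TQa_u$ and using $|x|^2-|y|^2\le2|x|\,|x-y|$, we get
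\begin{align*}
s\big(p(u)-q(u)\big)&=|Qc_u|^2-|Qa_u|^2+\sum_{v\ne w}Q_{vw}A_{vu}A_{wu}\\
&\le2|Qc_u|\,|c_u-a_u|+\sum_{v\ne w}|Q_{vw}|\,|A_{vu}A_{wu}|\,.
\end{align*}
The last expression is nonnegative, so it also bounds $s(p(u)-q(u))_+$. Sum over $u$, and apply the Cauchy--Schwarz inequality in $u$ to the first term and in $(v,w)$ to the second. By~\eqref{eqtrace}, \eqref{eqoverlap} and~\eqref{eqclose},
\[
s\sum_u\big(p(u)-q(u)\big)_+\le2\sqrt{s}\,\|C-A\|+\|Q\|\,\eta\le3\eta\sqrt{s}\,.
\]
So the two labels can be coupled to differ with probability at most $3\eta/\sqrt{s}\le3\varepsilon$.
\end{proof}

Gluing these $t$ couplings, we couple $Z^0$ and $Z^t$ so that they differ in at most $3\varepsilon n$ positions on average. By Lemma~\ref{lemmavolume}, they are distributed as the first $t$ terms of the lists of $(R(v))_{v\in V}$ and of $\mathcal{T}\cup D$ described above. Complete each list according to its conditional law. This adds $n-t=s-1\le\varepsilon n$ positions, so the full lists differ in at most $4\varepsilon n$ positions on average. Each such position accounts for at most two elements of the symmetric difference. As $D$ is disjoint from $U$, we conclude that
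\[
\mathbb{E}|\mathcal{T}\Delta\mathcal{T}^{1o}|\le\mathbb{E}|(\mathcal{T}\cup D)\Delta\mathcal{T}^{1o}|\le8\varepsilon n\,,
\]
which is Theorem~\ref{thmgeneral}.\qed

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. The number of spanning trees in regular graphs. \emph{Random Structures Algorithms}, 1:175--181, 1990.

\bibitem{Bapat} R.~B.~Bapat. Mixed discriminants of positive semidefinite matrices. \emph{Linear Algebra Appl.}, 126:107--124, 1989.

\bibitem{BN} G.~Bresler and D.~Nagaraj. Stein's method for stationary distributions of Markov chains and application to Ising models. \emph{Ann. Appl. Probab.}, 29, 2019. arXiv:1712.05743.

\bibitem{Grimmett} G.~R.~Grimmett. Random labelled trees and their branching networks. \emph{J. Austral. Math. Soc. Ser.~A}, 30:229--237, 1980.

\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag. Determinantal processes and independence. \emph{Probab. Surv.}, 3:206--229, 2006.

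\bibitem{Joyal} A.~Joyal. Une th\'eorie combinatoire des s\'eries formelles. \emph{Adv. Math.}, 42:1--82, 1981.

\bibitem{Kalai} G.~Kalai. Enumeration of $\mathbb{Q}$-acyclic simplicial complexes. \emph{Israel J. Math.}, 45:337--351, 1983.

\bibitem{KW} A.~Kassel and D.~B.~Wilson. The looping rate and sandpile density of planar graphs. \emph{Amer. Math. Monthly}, 123:19--39, 2016. arXiv:1402.4169.

\bibitem{Kostochka} A.~V.~Kostochka. The number of spanning trees in graphs with a given degree sequence. \emph{Random Structures Algorithms}, 6:269--274, 1995.

\bibitem{LP} L.~Levine and Y.~Peres. The looping constant of $\mathbb{Z}^d$. \emph{Random Structures Algorithms}, 45:1--13, 2014. arXiv:1106.2226.

\bibitem{Lindeberg} J.~W.~Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.}, 15:211--225, 1922.

\bibitem{Marton} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory}, 32:445--446, 1986.

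\bibitem{MP} A.~M\'esz\'aros and Y.~Peled. Product approximations for uniform spanning trees and determinantal processes. arXiv:2610.11554, 2026.

\bibitem{NP} A.~Nachmias and Y.~Peled. Local limits of determinantal processes. Preprint, 2025.

\bibitem{NachmiasPeres} A.~Nachmias and Y.~Peres. The local limit of uniform spanning trees. \emph{Probab. Theory Related Fields}, 182:1133--1161, 2022.

\bibitem{RR} G.~Reinert and N.~Ross. Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. \emph{Ann. Appl. Probab.}, 29:3201--3229, 2019.

\end{thebibliography}

\end{document}
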